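# Integration and transfer for constructible exponential functions, through the distribution of the phase

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [CL1] Cluckers and Loeser constructed motivic integrals with parameters. In [CL2] they extended the theory to the motivic counterparts of the integrals
$$J_\psi(\lambda)=\int G(x,\lambda)\,\psi(g(x,\lambda))\,|dx|,$$
with $G$ constructible, $g$ definable and $\psi$ an additive character of a non archimedean local field. That extension has two main theorems. The first [CL2, Theorem 4.1.1] gives the existence and uniqueness of direct images of constructible exponential Functions. The second is the transfer principle [CL2, Theorem 9.2.4]: in large residue characteristic, the validity of an identity between such integrals depends only on the residue field.

In [CL2] the first theorem is obtained by preparing the phase $g$ analytically on cells, integrating in one variable, checking independence of all choices, and proving a new Fubini theorem on bicells. The second is deduced from it by specialization. Later treatments over local fields ([CGH1], [CGH2], and the survey [C]) also pass through the stability of exponential functions under integration.

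Our purpose is to give short proofs of both theorems, independent of each other. They rest on the same remark: $J_\psi$ depends only on the image of the measure $G\,|dx|$ under $g$, and this image involves no character.

Here is the plan. Section 2 recalls what we need from the theory without exponentials. In section 3 we embed the exponential Functions on $Y$ into the ordinary Functions on the affine line over $Y$. In section 4 we show that ordinary direct images preserve the image of this embedding, which proves the first theorem. Functoriality is then inherited, and no preparation of the phase, bicell, or verification of independence of choices is needed. In section 5 we prove the transfer principle from Pas's theorem, Tonelli's theorem and uniqueness of Fourier coefficients. No series has to be evaluated, and [CL1] serves there only to guarantee that the integrals in the statement converge.

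Viewing an exponential integral as the Fourier transform of a fiber integral goes back to Weil and Igusa [I]; see [DL] for a motivic version. The closest antecedent of section 3 is the work of Hrushovski and Kazhdan [HK], who treat additive characters in their own framework through functions on the valued field modulo its maximal ideal, discarding those invariant under the valuation ring. Our embedding is also analogous to the projector used for exponential Hodge structures in [KS]. Pushing forward along the phase appears in the uniqueness argument of [CL2, §6.3]. The arithmetic means in Lemma 3.2.2 are taken from [CGH2, §4]. Versions of Lemma 5.2.2, and orthogonality of characters for finite sums, are used there and in [CL2, §9.2].

## 2. Preliminaries

### 2.1. Definable subassignments and constructible functions

Fix a field $k$ of characteristic zero, and let $\mathrm{Def}_k$ be the category of definable subassignments in the Denef-Pas language [CL1]. We write $\mathrm{VF}$, $\mathrm{RF}$, $\mathbf Z$ for the three sorts, $\mathfrak o$ and $\mathfrak m$ for the valuation ring and its maximal ideal, and $\bar z$ for the residue of $z\in\mathfrak o$. A product $\mathrm{RF}^s\times\mathbf Z^r$ is called *auxiliary*.

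The objects of $\mathrm{RDef}_Y$ are the definable subassignments of the $Y\times \mathrm{RF}^s$, and $Q(Y)$ is their Grothendieck ring. The ring $\mathcal C(Y)$ of constructible functions is a tensor product of $Q(Y)$ with the ring of Presburger functions. The latter is generated over $\mathbf Z[\mathbf L^{\pm1},(1-\mathbf L^{-i})^{-1}]$ by the functions $\beta$ and $\mathbf L^\beta$, with $\beta:Y\to\mathbf Z$ definable.

The graded group $C(Y)$ attached to the filtration of $\mathcal C(Y)$ by dimension of supports is the group of *Functions*. Functions can be pulled back to objects of $\mathrm{RDef}_Y$. They can also be pulled back along the projection $\pi:Y\times\mathrm{VF}\to Y$, which raises degrees by one.

### 2.2. Cell decomposition

By a *family of balls* over $C$ we mean the projection $b:B\to C$, where
$$B=\{(y,z)\in C\times \mathrm{VF}\mid \operatorname{ord}z=n(y),\ \operatorname{ac}z=\eta(y)\},$$
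with $n$ and $\eta$ definable and $\eta$ nowhere zero.

**2.2.1. Theorem** (Pas [P]; for the form of (2), see [CL1, Theorem 7.2.1]).

1. *Every formula in valued field variables $x$ and auxiliary variables $a$ is equivalent to a formula of the auxiliary sorts in $a$ and finitely many terms $\operatorname{ac}f_i(x)$, $\operatorname{ord}f_i(x)$. Here the $f_i$ are polynomials, and we set $\operatorname{ord}0=0$.*
2. *Every definable $X\subset Y\times\mathrm{VF}$ is a finite disjoint union of cells. A cell is the image of an injective $Y$-morphism $\sigma:B\to Y\times\mathrm{VF}$ of one of two kinds, with a morphism $c:C\to\mathrm{VF}$ as center.*
   - *For a $0$-cell, $B=C$ lies in $\mathrm{RDef}_Y$ and the last coordinate of $\sigma$ is $c$.*
   - *For a $1$-cell, $B$ is a family of balls over some $C\subset Y\times A$, with $A$ auxiliary, and the last coordinate of $\sigma$ is $c(y)+z$.*

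   *Given finitely many constructible functions on $X$, one may require that their pull-backs to $B$ come from $C$.*

### 2.3. Integration without exponentials

For $S$ in $\mathrm{Def}_k$, [CL1, Theorem 10.1.1, §§11–13] provides a functor $Z\mapsto \mathrm I_SC(Z)$, $f\mapsto f_!$, on $\mathrm{Def}_S$ with the following properties.

**(I1)** $\mathrm I_SC(Z)$ is a graded $Q(Z)$-submodule of $C(Z)$, spanned by its positive elements, and $\mathrm I_SC(S)=C(S)$. For $f:Z\to Y$ in $\mathrm{Def}_S$, a positive $\varphi$ is $S$-integrable if and only if it is $Y$-integrable and $f_!\varphi$ is $S$-integrable. The map $f_!$ does not depend on $S$. It is $\mathcal C(Y)$-linear on the $\mathcal C(Y)$-module $\mathrm I_YC(Z)$.

**(I2)** For an inclusion, $f_!$ is extension by zero. For $p:X\to Y$ in $\mathrm{RDef}_Y$, the map $p_!$ is induced by composition, and $p^*$ preserves integrability.

**(I3)** For a family of balls, $b_!b^*\chi=\mathbf L^{-n-1}\chi$. For a $1$-cell, $\sigma_!$ is transport of Functions along $\sigma$. In particular, cosets of $\mathfrak m$ have volume $\mathbf L^{-1}$ and cosets of $\mathfrak o$ have volume $1$. The characteristic Function of a $0$-cell has direct image $\mathbf L^\beta[\mathbf 1_C]$ on its base, where the definable function $\beta$ is the order of a Jacobian.

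**(I4)** One computes $f_!$ by passing to the graph of $f$ and forgetting coordinates. Valued field coordinates are removed by cell decomposition and (I3), residue field coordinates by (I2), and integer coordinates by summing Presburger functions. A positive Function is integrable when the series so obtained converge for every real value $q>1$ of $\mathbf L$.

We record three consequences.

**2.3.1. Lemma.**

1. *If $\varphi\in \mathrm I_SC(Z)$, then $\pi^*\varphi$ is $(S\times\mathrm{VF})$-integrable, and $(f\times\mathrm{id})_!\pi^*\varphi=\pi^*f_!\varphi$ for every $f:Z\to Y$ in $\mathrm{Def}_S$.*
2. *For every $C$ in $\mathrm{Def}_S$ there is a definable $m:C\to\mathbf Z$ such that $\mathbf L^{-m}[\mathbf 1_C]$ is $S$-integrable.*
3. *For $p:X\to Y$ in $\mathrm{RDef}_Y$, the $Q(X)$-module $\mathrm I_SC(X)$ is generated by $p^*\mathrm I_SC(Y)$.*

*Proof.* (1) Taking the product of all subassignments with $\mathrm{VF}$ changes none of the radii, Jacobians or series in (I4). (See [CR] for a general base change theorem.)

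(2) By (I1) we may take $S$ to be a point. If $C$ has no valued field coordinate, let $m$ be the sum of the absolute values of its integer coordinates. Otherwise we may assume that $C$ is a cell, whose base $C_1$ has one valued field coordinate fewer. By (I3), $[\mathbf 1_C]$ has direct image $\mathbf L^{\beta}[\mathbf 1_{C_1}]$ for some definable $\beta$. By induction some $m_1$ works for $C_1$, and we take $m=m_1+\beta$.

(3) By [CL1, Proposition 5.2.1], a positive Function on $X$ can be written $F=\sum[W_i]\,p^*[P_i]$. Here $W_i\in\mathrm{RDef}_X$, and $P_i$ is a positive Presburger function on $Y$ vanishing off the image of $W_i$. We show that the $[P_i]$ are integrable when $F$ is. Applying (I4) to $p_!F$ and the $P_i$ simultaneously, and absorbing residue coordinates into $S$, we may assume $Y=S\times\mathbf Z^r$.

Fix a point of $S$ and $q>1$. In any expression $\sum[W'_j]P'_j$ for $p_!F$, replace $\mathbf L$ by $q$ and $[W'_j]$ by the characteristic function of the image of $W'_j$. The defining relations of positive constructible functions change the resulting function on $\mathbf Z^r$ only by a bounded ratio. One expression gives a summable function, by integrability, and another gives $\sum P_i$. ∎

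## 3. Constructible exponential functions

### 3.1. Definitions

We follow [CL2, §3]. The group $Q(Y)^{\exp}$ is generated by symbols $[X,\xi,g]$, with $p:X\to Y$ in $\mathrm{RDef}_Y$, $\xi:X\to\mathrm{RF}$ and $g:X\to\mathrm{VF}$. The relations are isomorphism, additivity, and
$$[X,\xi,g+h]=[X,\xi+\bar h,g]\quad\text{for } h:X\to\mathfrak o,\tag{3.1.1}$$
$$[X\times\mathrm{RF},\xi+u,g]=0,\tag{3.1.2}$$
where $u$ always denotes the coordinate on a factor $\mathrm{RF}$. Symbols are multiplied by taking fiber products and adding phases. We write $\mathbf e^\xi E(g)$ for $[Y,\xi,g]$.

One sets $\mathcal C(Y)^{\exp}=\mathcal C(Y)\otimes_{Q(Y)}Q(Y)^{\exp}$, and $C(Y)^{\exp}$ is its graded group for the filtration by dimension. As in [CL2], $\mathrm I_SC(Y)^{\exp}$ is regarded as a subgroup of $C(Y)^{\exp}$. It is spanned by the products $\alpha\varphi$ with $\alpha\in Q(Y)^{\exp}$ and $\varphi\in\mathrm I_SC(Y)$.

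For $p:X\to Y$ in $\mathrm{RDef}_Y$, composition with $p$ defines $p_!:Q(X)^{\exp}\to Q(Y)^{\exp}$. Since $\mathcal C(X)$ is obtained from $Q(X)$ by tensoring with the Presburger functions on $Y$ [CL1, Proposition 5.2.1], the rule $p_!(\alpha\,p^*\varphi)=p_!(\alpha)\varphi$ extends it to $C(X)^{\exp}$. This map is functorial and $\mathcal C(Y)^{\exp}$-linear, and it preserves integrability by Lemma 2.3.1 (3). By definition,
$$[X,\xi,g]\,\varphi=p_!\big(\mathbf e^\xi E(g)\,p^*\varphi\big).\tag{3.1.3}$$

### 3.2. Removing the exponentials

Given $\xi$ and $g$ on $X$, consider the following function on $X\times\mathrm{VF}$, whose last coordinate we call $v$:
$$\kappa_{\xi,g}=\mathbf L\cdot\mathbf 1_{\{v-g\in\mathfrak o,\ \overline{v-g}=\xi\}}-\mathbf 1_{\{v-g\in\mathfrak o\}}.$$
Over a local field, this is a density with mean zero on each coset of $\mathfrak o$, whose integral against the character is the value of $\mathbf e^\xi E(g)$.

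**3.2.1. Lemma-Definition.** *The formula*
$$\Theta\big([X,\xi,g]\,\varphi\big)=(p\times\mathrm{id})_!(\kappa_{\xi,g})\cdot\pi^*\varphi$$
*defines a morphism $\Theta:C(Y)^{\exp}\to C(Y\times\mathrm{VF})$. It sends $S$-integrable Functions to $(S\times\mathrm{VF})$-integrable ones, and $\Theta p_!=(p\times\mathrm{id})_!\Theta$ for $p$ in $\mathrm{RDef}_Y$.*

*Proof.* The element $(p\times\mathrm{id})_!\kappa_{\xi,g}$ of $Q(Y\times\mathrm{VF})$ respects isomorphism and additivity. It respects (3.1.1) because $\kappa_{\xi,g+h}=\kappa_{\xi+\bar h,g}$. It respects (3.1.2) because the sum of $\kappa_{\xi+u,g}$ over $u$ is $(\mathbf L-\mathbf L)\mathbf 1_{\{v-g\in\mathfrak o\}}=0$.

We thus get a $Q(Y)$-linear map $\theta:Q(Y)^{\exp}\to Q(Y\times\mathrm{VF})$, which commutes with pull-backs and with composition by $p$. Its tensor product with $\pi^*$ shifts the dimension filtration by one, and so induces $\Theta$. Integrability follows from Lemma 2.3.1 (1) and (I1). ∎

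**3.2.2. Lemma.** *Let $C\subset Y\times A$, with $A$ auxiliary, and let $\xi:C\to\mathrm{RF}$ and $g:C\to\mathrm{VF}$ be morphisms. There are $R$ in $\mathrm{RDef}_Y$, $c:R\to\mathrm{VF}$ and a $Y$-morphism $\delta:C\to R\times\mathrm{RF}$ such that*
$$\mathbf e^\xi E(g)=\delta^*\big(\mathbf e^uE(c)\big),$$
*and such that $c(r)-c(r')\notin\mathfrak o$ whenever $r\ne r'$ lie over the same point of $Y$.*

*Proof.* Apply Theorem 2.2.1 (1) to the formula $z=g(y,a)$, obtaining polynomials $f_i(y,z)$. Each value $g(y,a)$ is a root of some nonzero $f_i(y,\cdot)$, since otherwise all nearby $z$ would satisfy the formula too. So the sets $g(C_y)$ are finite, of bounded cardinality.

Group the elements of $g(C_y)$ by cosets of $\mathfrak o$, and take the arithmetic mean of each group. The mean stays in the coset, as the residue characteristic is zero. These means form a definable subassignment of $Y\times\mathrm{VF}$ with finite fibers. It is a union of $0$-cells, hence is parametrized bijectively by some $c:R\to\mathrm{VF}$.

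Send $x\in C$ to $(r,\ \xi(x)+\overline{g(x)-c(r)})$, where $r$ is the point of $R$ over the same point of $Y$ with $g(x)-c(r)\in\mathfrak o$. The required equality is (3.1.1). ∎

**3.2.3. Proposition.** *The morphism $\Theta$ is injective.*

*Proof.* Let $\Theta\varphi=0$. By (3.1.3), taking a disjoint union, $\varphi$ is the direct image of $\mathbf e^\xi E(g)G$ for some $X$ in $\mathrm{RDef}_Y$ and $G\in C(X)$. Apply Lemma 3.2.2 to $X$ and put $F=\delta_!G$. Then $\varphi$ is the direct image of $\mathbf e^uE(c)F$ along $R\times\mathrm{RF}\to Y$.

Let $s:R\times\mathrm{RF}\to R$ be the projection. Let $N\subset R\times\mathrm{VF}$ be defined by $v-c(r)\in\mathfrak o$, and put $\rho(r,v)=(r,\overline{v-c(r)})$ on $N$. The sum of $\kappa_{u,c}\,\pi^*F$ over $u$ vanishes off $N$, and on $N$ it equals
$$\rho^*(\mathbf LF-s^*s_!F).$$
The map $N\to Y\times\mathrm{VF}$ is injective by the choice of $c$, and it carries this Function to $\Theta\varphi$. So this Function is zero. The fibers of $\rho$ are cosets of $\mathfrak m$, so applying $\rho_!$ gives $\mathbf LF=s^*s_!F$. Hence, by (3.1.2),
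$$s_!\big(\mathbf e^uE(c)F\big)=\mathbf L^{-1}E(c)\,s_!(\mathbf e^u)\,s_!F=0,$$
and $\varphi=0$. ∎

## 4. Integration of constructible exponential functions

### 4.1. The main result

**4.1.1. Theorem** ([CL2, Theorem 4.1.1]). *For $S$ in $\mathrm{Def}_k$, there is exactly one functor $Z\mapsto\mathrm I_SC(Z)^{\exp}$, $f\mapsto f_!$, from $\mathrm{Def}_S$ to abelian groups with the following properties, where $f:Z\to Y$.*

- **(A1)** *The map $f_!$ extends the direct image of 2.3.*
- **(A2)** *If $Z=Z_1\sqcup Z_2$, $Y=Y_1\sqcup Y_2$ and $f$ restricts to $f_i:Z_i\to Y_i$, then $f_!=f_{1!}\oplus f_{2!}$.*
- **(A3)** *If $\alpha\in\mathcal C(Y)^{\exp}$ and both $\varphi$ and $f^*(\alpha)\varphi$ lie in $\mathrm I_SC(Z)^{\exp}$, then $f_!(f^*(\alpha)\varphi)=\alpha f_!\varphi$.*
- **(A4)** *For a projection $Y\times\mathrm{RF}^s\to Y$, the map $f_!$ is that of 3.1.*
- **(A5)** *If $b:B\to C$ is a family of balls with $C$ in $\mathrm{Def}_S$, $n<0$ everywhere and $[\mathbf 1_B]\in\mathrm I_SC(B)^{\exp}$, then $b_!(E(z)[\mathbf 1_B])=0$.*

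*For inclusions and for projections along $\mathbf Z^r$, the map $f_!$ is the one obtained from 2.3 by tensor product, namely $f^*(\alpha)\varphi\mapsto\alpha f_!\varphi$.*

We shall see that $f_!$ is characterized by
$$\Theta f_!=(f\times\mathrm{id})_!\,\Theta.\tag{4.1.1}$$

### 4.2. Three rules

The following terminology lets us treat existence and uniqueness together. Let $f:Z\to Y$, $\varphi\in\mathrm I_SC(Z)^{\exp}$ and $\varphi'\in\mathrm I_SC(Y)^{\exp}$. We say that $\varphi$ *descends* to $\varphi'$ along $f$ if

- (a) $(f\times\mathrm{id})_!\Theta\varphi=\Theta\varphi'$, and
- (b) $f_\sharp\varphi=\varphi'$ for every functor $f\mapsto f_\sharp$ satisfying (A1)–(A5).

This relation is additive. Suppose that $\varphi$ descends to $\varphi'$ along $f$. By functoriality, $\varphi$ then descends to $\varphi''$ along $f'\circ f$ if and only if $\varphi'$ descends to $\varphi''$ along $f'$.

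**4.2.1. Lemma.**

- **(R1)** *For $\alpha\in Q(Y)^{\exp}$ and $\varphi\in\mathrm I_SC(Z)$, the Function $f^*(\alpha)\varphi$ descends to $\alpha f_!\varphi$ along $f$.*
- **(R2)** *For $p:X\to Y$ in $\mathrm{RDef}_Y$, every $\varphi\in\mathrm I_SC(X)^{\exp}$ descends to $p_!\varphi$ along $p$.*
- **(R3)** *Let $b:B\to C$ be a family of balls with $n<0$. Let $\alpha\in Q(C)^{\exp}$ and $\chi\in C(C)$, with $b^*\chi$ $S$-integrable. Then $E(z)\,b^*(\alpha\chi)$ descends to $0$ along $b$.*

*Proof.* (R1) By (I1) and Lemma 2.3.1 (1),
$$(f\times\mathrm{id})_!\Theta(f^*(\alpha)\varphi)=\theta(\alpha)\,(f\times\mathrm{id})_!\pi^*\varphi=\theta(\alpha)\,\pi^*f_!\varphi=\Theta(\alpha f_!\varphi).$$
This is (a), and (b) follows from (A1) and (A3).

(R2) Condition (a) is in Lemma-Definition 3.2.1. Condition (b) follows from (A4) and from (R1) for the inclusion $X\subset Y\times\mathrm{RF}^s$.

(R3) By (3.1.3) and (R2) we may assume $\alpha=\mathbf e^\xi E(g)$. For (a) we must integrate $\kappa_{\xi,g+z}(v)$ over $z\in B_y$. Since $n<0$, the ball $B_y$ is a union of cosets of $\mathfrak o$. So the two sets defining $\kappa_{\xi,g+z}$ have empty fiber over $(y,v)$ unless $v-g(y)\in B_y$. In that case their fibers are a coset of $\mathfrak m$ and a coset of $\mathfrak o$. The integral is therefore $\mathbf L\cdot\mathbf L^{-1}-1=0$.

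For (b) we cannot apply (A5) directly, since $[\mathbf 1_B]$ need not be $S$-integrable. Taking homogeneous components and shrinking $C$, we may assume $\chi=\gamma[\mathbf 1_C]$ with $\gamma\in\mathcal C(C)$. By Lemma 2.3.1 (2), choose $m$ such that $\mathbf L^{-m-n}[\mathbf 1_C]$ is $S$-integrable. Let $C'\to C$ be the family of balls of order $m$ and angular component $1$, and put $B'=B\times_CC'$.

By (I1) and (I3), $[\mathbf 1_{B'}]$ is $S$-integrable. By (A5), $E(z)[\mathbf 1_{B'}]$ has direct image $0$ on $C'$, hence on $C$. Computing instead through $B$, with (R1), we get $b_\sharp(E(z)\mathbf L^{-m-1}[\mathbf 1_B])=0$. Now apply (A3) with the multiplier $\mathbf L^{m+1}\gamma\alpha$. ∎

### 4.3. Proof of Theorem 4.1.1

We claim that every $\varphi\in\mathrm I_SC(Z)^{\exp}$ descends along every $f:Z\to Y$.

By additivity, (3.1.3) and (R2), we may assume $\varphi=\mathbf e^\xi E(g)\varphi_0$ with $\varphi_0\in\mathrm I_SC(Z)$. Apply (R1) to $(f,\xi,g):Z\to Y\times\mathrm{RF}\times\mathrm{VF}$. This reduces us to the case where $f$ is the projection $Y\times\mathrm{RF}\times\mathrm{VF}\to Y$ and $\varphi=\mathbf e^uE(w)F$, with $w$ the last coordinate and $F$ free of exponentials.

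By cell decomposition with respect to $w$, the Function $F$ is a finite sum of terms $\sigma_!G$. Here $G\in\mathrm I_SC(B)$, and $G=b^*\chi$ in the case of a $1$-cell. By (R1) for $\sigma$, it suffices to treat $\sigma^*(\mathbf e^uE(w))G$ along $B\to C\to Y$. After partitioning $C$ there are three cases.

- On a $0$-cell, $B=C$ and the Function is $\mathbf e^uE(c)G$.
- On a $1$-cell with $n<0$, the Function $\mathbf e^uE(c)E(z)\,b^*\chi$ descends to $0$ by (R3).
- On a $1$-cell with $n\ge0$, we have $E(z)=\mathbf e^{\bar z}$, and $\bar z$ equals $\eta$ or $0$ according as $n=0$ or $n>0$. So the exponential factor comes from $C$, and (R1) applies to $b$.

We are left with Functions $\mathbf e^\xi E(c)G'$ on some $C\subset Y\times A$, with $A$ auxiliary and $G'\in\mathrm I_SC(C)$. By Lemma 3.2.2 and (R1), they descend to $R\times\mathrm{RF}$. By (R2) they descend from there to $Y$. This proves the claim.

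Condition (b) now gives uniqueness. For existence, Proposition 3.2.3 shows that (a) determines $\varphi'$, and we set $f_!\varphi=\varphi'$. Then (4.1.1) holds. As $\Theta$ is injective, $f_!$ is additive, functorial and independent of $S$.

Rule (R1) gives (A1) and the last assertion of the theorem, hence also (A2). Rule (R2) gives (A4). Rule (R3), with $S=C$, gives (A5).

For (A3) we may take $S=Y$ and $\alpha=\alpha_0\gamma$, with $\alpha_0\in Q(Y)^{\exp}$ and $\gamma\in\mathcal C(Y)$. We computed $f_!\varphi$ by finitely many applications of (R1)–(R3) over $Y$. Multiply every Function in this computation by the pull-back of $\alpha$. By (I1) and the linearity of $p_!$, each application of a rule remains an application of the same rule. The new computation shows that $f^*(\alpha)\varphi$ descends to $\alpha f_!\varphi$. ∎

## 5. Transfer

### 5.1. Statement

Now let $k$ be a number field with ring of integers $\mathcal O$, and take valued field coefficients in $\mathcal O[[t]]$. By a local field $K$ we mean a non archimedean one, of any characteristic, with an $\mathcal O$-algebra structure and a uniformizer. The uniformizer interprets $t$ and determines $\operatorname{ac}$.

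The residue field $k_K$ has $q_K$ elements and characteristic $p$. Isomorphisms of residue fields are understood over $\mathcal O$. Put $e(u)=\exp(2\pi i\operatorname{Tr}_{k_K/\mathbf F_p}(u)/p)$, and let $\mathcal D_K$ be the set of additive characters $\psi$ of $K$ with $\psi(x)=e(\bar x)$ on $\mathfrak o$.

We call $K$ *large* when $p$ exceeds a bound depending only on the finitely many formulas under consideration. By compactness, Theorem 2.2.1 holds uniformly in large $K$, the coefficients being treated as parameters. The order and angular component of a fixed element of $\mathcal O[[t]]$ in a large $K$ are read off from its leading term.

One specializes a function $\varphi$ to $\varphi_{K,\psi}$ by replacing $\mathbf L$ by $q_K$, and $[X,\xi,g]$ by the sum of $e(\xi)\psi(g)$ over the fibers of $X$.

For $S\to\Lambda$, the group $\mathrm IC(S\to\Lambda)^{\exp}$ is defined as in 3.1 from the relatively integrable Functions of [CL1, §14], which are graded by fiber dimension. For $\varphi$ in this group, $\mu_{\Lambda_K}(\varphi_{K,\psi})$ is the following function on $\Lambda_K$. One integrates the component of degree $d$ over the fibers, for the canonical $d$-dimensional measure [S] times the counting measure on auxiliary coordinates, and one adds the results.

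**5.1.1. Theorem** ([CL2, Theorem 9.2.4]). *Let $\varphi\in\mathrm IC(S\to\Lambda)^{\exp}$ and $\varphi'\in\mathrm IC(S'\to\Lambda)^{\exp}$. There is an $N$ such that, for local fields $K$ of residue characteristic $>N$, the truth of the statement*
$$\mu_{\Lambda_K}(\varphi_{K,\psi})=\mu_{\Lambda_K}(\varphi'_{K,\psi})\quad\text{for all }\psi\in\mathcal D_K$$
*depends only on the isomorphism class of $k_K$.*

### 5.2. Volumes

**5.2.1. Definition.** Let $F_K$ be maps on $\Lambda_K$, with values in a set depending only on $k_K$. We say that $F$ is *controlled* if there is a definable $\tau:\Lambda\to A$, with $A$ auxiliary, such that
$$\tau(\lambda_1)=\tau(\lambda_2)\ \Longrightarrow\ F_{K_1}(\lambda_1)=F_{K_2}(\lambda_2)$$
for all large $K_1,K_2$ with identified residue fields and all $\lambda_i\in\Lambda_{K_i}$.

**5.2.2. Lemma.**

1. *If $D\subset\Lambda\times A$ is definable and $A$ is auxiliary, then $\lambda\mapsto D_\lambda$ is controlled.*
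2. *Constructible functions are controlled.*
3. *The set of values of a controlled map depends only on $k_K$, for $K$ large.*

*Proof.* For (1), apply Theorem 2.2.1 (1), and let $\tau$ consist of the auxiliary coordinates of $\lambda$ and the terms $\operatorname{ac}f_i$, $\operatorname{ord}f_i$. For (2), a value is computed from $q_K$, finitely many definable integers, and the cardinalities of finitely many sets as in (1). For (3), the set $\tau(\Lambda_K)$ is definable in the auxiliary sorts alone, again by Theorem 2.2.1 (1). ∎

**5.2.3. Proposition.** *Let $X\subset\Lambda\times A\times\mathrm{VF}^d$ be definable, with $A$ auxiliary. Then the map*
$$\lambda\longmapsto(\operatorname{vol}X_{\lambda,a})_{a\in A_K}\in[0,\infty]^{A_K}$$
*is controlled. Here $\operatorname{vol}$ is the Haar measure giving $\mathfrak o^d$ volume $1$.*

*Proof.* For $d=0$ this is Lemma 5.2.2 (1).

For $d=1$, decompose $X$ into cells over $\Lambda\times A$. The $0$-cells have finite fibers and contribute nothing. A $1$-cell with base $C$ contributes $\sum_{y\in C_{\lambda,a}}q_K^{-n(y)-1}$. These sums are controlled by Lemma 5.2.2 (1), applied to the graph of $n$.

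For $d>1$, regard the first coordinate $x$ as a parameter. By induction there is a definable $\tau:\Lambda\times\mathrm{VF}\to A'$ with $\operatorname{vol}X_{\lambda,x,a}=h(\tau(\lambda,x),a)$, where the function $h$ depends only on $k_K$. By Tonelli's theorem,
$$\operatorname{vol}X_{\lambda,a}=\sum_{a'\in A'_K}h(a',a)\,\operatorname{vol}\{x\in K\mid\tau(\lambda,x)=a'\}.$$
The volumes on the right are controlled, by the case $d=1$. ∎

### 5.3. Proof of Theorem 5.1.1

We first put the difference of the two sides in the form
$$J_{K,\psi}(\lambda)=\int_{X_\lambda}G(x)\,e(\xi(x))\,\psi(g(x))\,dx.\tag{5.3.1}$$
Here $X\subset\Lambda\times A\times\mathrm{VF}^d$, the measure $dx$ is the product of counting and Haar measure, and $G\in\mathcal C(X)$ specializes to a function integrable on every fiber.

By (3.1.3), the difference is a finite signed sum of integrals of this shape for canonical measures. In each, $G$ is positive and relatively integrable, and the fibers have dimension at most some $d$. Each such integral converges. Indeed, the steps of (I4) remain valid in large $K$. By Tonelli's theorem and change of variables, they express the integral of $G_K$ through the series of (I4) at $q=q_K$, which converge by hypothesis.

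To pass to Haar measure, note that by Theorem 2.2.1 (1) the valued field coordinates of a fiber lie on a variety of dimension at most $d$, moving in an algebraic family. For $K$ large, this variety is smooth of dimension $d$ off a definable null set. There the canonical measure is $\max_I|dx_I|$, where $I$ runs over the sets of $d$ coordinates.

Partition according to the first $I$ attaining the maximum. On each piece, $x\mapsto x_I$ has finite fibers and locally preserves the measure. Cell decomposition in the remaining valued field coordinates, one at a time, produces only $0$-cells, and so replaces these coordinates by residue field coordinates. Finally, add variables ranging over $\mathfrak o$ so that all terms have the same $d$, and take a disjoint union. This gives (5.3.1).

For $\lambda\in\Lambda_K$ and $v\in K$, put
$$H_K(\lambda,v)=\int_{\{x\in X_\lambda\,\mid\, g(x)-v\in\mathfrak o\}}G(x)\,e\big(\xi(x)+\overline{g(x)-v}\big)\,dx.$$
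This does not involve $\psi$. For $\psi\in\mathcal D_K$, the product $\psi(v)H_K(\lambda,v)$ is the contribution of $g^{-1}(v+\mathfrak o)$ to (5.3.1). Hence
$$J_{K,\psi}(\lambda)=\sum_{v\in K/\mathfrak o}\psi(v)\,H_K(\lambda,v),$$
and the sum converges absolutely.

Fix $\psi_0\in\mathcal D_K$. The elements of $\mathcal D_K$ are exactly the products $\psi_0\omega$, with $\omega$ a character of the discrete group $K/\mathfrak o$. Thus $\omega\mapsto J_{K,\psi_0\omega}(\lambda)$ is the Fourier transform of the summable function $\psi_0H_K(\lambda,\cdot)$ on $K/\mathfrak o$. By uniqueness of Fourier coefficients,
$$J_{K,\psi}=0\ \text{ for all }\psi\in\mathcal D_K\quad\Longleftrightarrow\quad H_K=0.\tag{5.3.2}$$

By Lemma 5.2.2 (2), we have $G_K=\widetilde G\circ\tau$, with $\tau:X\to A'$ definable, $A'$ auxiliary and $\widetilde G$ depending only on $k_K$. So $H_K(\lambda,v)$ is the absolutely convergent sum
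$$\sum_{a',u}\widetilde G(a')\,e(u)\,\operatorname{vol}\big\{x\in X_\lambda\ \big|\ \tau(x)=a',\ g(x)-v\in\mathfrak o,\ \xi(x)+\overline{g(x)-v}=u\big\}.$$
Proposition 5.2.3, with parameter space $\Lambda\times\mathrm{VF}$, shows that these volumes are controlled. Therefore $H$ is controlled. By Lemma 5.2.2 (3), whether $H_K$ vanishes identically depends only on $k_K$. Together with (5.3.2), this proves the theorem. ∎
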